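# A short proof of the sector classification and the anyon category of Kitaev's quantum double model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the anyon sectors of Kitaev's quantum double model for a finite group $G$ correspond to the irreducible representations of the quantum double $\mathcal D(G)$, and that under Haag duality the finite sectors form the braided $C^*$-tensor category $\mathrm{Rep}_f\,\mathcal D(G)$. Completeness is obtained by fusing an unknown sector with a conjugate charge and invoking uniqueness of the ground state. The argument needs neither the explicit irreducible representations of $\mathcal D(G)$ nor a description of the excited states in finite volume.

## 1 Introduction

The anyons of a two-dimensional spin system can be described by representations of the observable algebra that are equivalent to the ground state representation outside any cone. Under Haag duality these form a braided $C^*$-tensor category [Naa11, Oga22]. Kitaev's quantum double model [Kit03] is the basic example with non-abelian anyons.

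The determination of this category for the quantum double model is the main result of Chapters 5 and 6 of Vadnerkar's dissertation [Vad26], which reproduce [BV25] and [BHNV25]. We reprove both the classification and the braided equivalence. The theory of symmetry defects in Chapter 7 of [Vad26] is a separate result and is not treated here.

The classification in [BV25] rests on explicit bases for the states of a punctured disk, labelled by conjugacy classes, centralizer representations and boundary conditions. Purity of the anyon states, disjointness, and irreducibility of the ribbon representations are then proved in turn, and [BHNV25] takes the result as input. The later treatment of Levin-Wen models [BK25, BK26] analyses punctured disks by skein theory and compares $F$- and $R$-symbols. For a connection with the entanglement bootstrap see [KO26].

Our proof avoids this analysis. For a representation $\pi$, let $K(\pi)$ be the space of vectors with no excitation away from one fixed site. It is a $\mathcal D(G)$-module. Adding a charge $V$ along a ribbon gives a representation $\pi\triangleleft V$, and we show that

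$$K(\pi_0)=\mathbb C\Omega,\qquad K(\pi\triangleleft V)=K(\pi)\otimes V,$$

and that $K(\pi)$ is cyclic for every sector. These facts determine all intertwiners between the representations $\pi_0\triangleleft V$. They also give completeness. If $V\subset K(\pi)$, then $\pi\triangleleft\overline V$ contains a vector without any excitation, hence contains $\pi_0$, and Frobenius reciprocity puts $\pi_0\triangleleft V$ inside $\pi$. Charge transporters come from compactness of the unitary group of $V$, and the braiding from the commutator of two gates on one edge.

Several ingredients come from earlier work.

- Our gates are Kitaev's triangle operators [Kit03, BM08], read as a circuit with an ancilla as in [JWTS23].
- The limits along half-infinite ribbons are due to Naaijkens [Naa15], following [SV93].
- The use of two cones and the sweeping of excitations onto one site are ideas of [BV25].
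- The functor from modules to amplimorphisms, and the use of bridges for transport and braiding, are from [BHNV25].
- Lemma 3.1 strengthens the local argument behind uniqueness of the ground state [Naa12, FN15, CDH+20].

Every statement about the model that we use is proved below.

Section 2 states the results. Section 3 studies $K(\pi)$, Section 4 constructs the anyon representations, and Section 5 proves completeness. Section 6 identifies the tensor product and the braiding.

## 2 Setup and main results

### 2.1 The quantum double model and its ground state

Fix a finite group $G\neq\{1\}$ and consider the regular triangular lattice with unit edges. A *connection* $x$ assigns an element $x_e\in G$ to each oriented edge, with $x_{\bar e}=x_e^{-1}$. Its *holonomy* along a path is the ordered product of the $x_e$. It is *flat* on a face if the holonomy around that face is trivial.

Each edge carries the Hilbert space $\mathbb C[G]$, so the connections on a finite set of edges label an orthonormal basis $|x\rangle$. Let $\mathcal A$ be the quasi-local algebra, and let $\mathcal A_\Lambda$ be the subalgebra generated by the edges with midpoint in $\Lambda\subset\mathbb R^2$. Representations of $\mathcal A$ are unital.

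A finitely supported function $k$ from vertices to $G$ acts by the gauge transformation

$$A^k|x\rangle=|k\cdot x\rangle,\qquad (k\cdot x)_e=k(u)\,x_e\,k(u')^{-1}\quad\text{for } e=(u,u').$$

We write $A_v^g$ when $k$ equals $g$ at $v$ and $1$ elsewhere. Put $A_v=|G|^{-1}\sum_gA_v^g$, and let $B_f$ project onto the connections that are flat on $f$. The commuting projectors $A_v,B_f$ are called *constraints*.

A *frustration free ground state* is a state that takes the value $1$ on every constraint. There is exactly one, denoted $\omega_0$, and it is pure (Corollary 3.2). Its GNS triple is $(\pi_0,\mathcal H_0,\Omega)$, and we identify $\mathcal A$ with $\pi_0(\mathcal A)$.

### 2.2 Representations of the quantum double

A unitary representation of $\mathcal D(G)$, or *module*, is a graded Hilbert space $V=\bigoplus_{h\in G}V_h$ with a unitary action of $G$ such that $gV_h=V_{ghg^{-1}}$. We write $p_h$ for the projector onto $V_h$. Module maps preserve the grading and the action.

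On $V\otimes W$ the group acts diagonally, and $V_g\otimes W_h$ has degree $gh$. The finite dimensional modules form the category $\mathrm{Rep}_f\,\mathcal D(G)$, with braiding

$$c_{V,W}=\tau R,\qquad R=\sum_hp_h\otimes h\in\mathrm{End}(V\otimes W),\tag{2.1}$$

where $\tau$ is the flip. The conjugate module $\overline V$ has action $g\bar\xi=\overline{g\xi}$ and grading $(\overline V)_h=\overline{V_{h^{-1}}}$. The evaluation $\mathrm{ev}:\overline V\otimes V\to\mathbb C$, $\bar\xi\otimes\eta\mapsto\langle\xi,\eta\rangle$, is a module map. Zero objects are omitted from all categories.

### 2.3 Anyon sectors and their categories

A *cone* is an open or closed sector of the plane with any apex and with opening angle in $(0,2\pi)$. The complement of a cone is again a cone.

**Definition 2.1.** A representation $\pi$ satisfies the *superselection criterion* if $\pi|_{\mathcal A_{\Lambda^c}}\simeq\pi_0|_{\mathcal A_{\Lambda^c}}$ for every cone $\Lambda$. An *anyon sector* is a unitary equivalence class of irreducible representations with this property.

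Put $\mathcal R(\Lambda)=\mathcal A_\Lambda''$. *Haag duality* means that $\mathcal R(\Lambda^c)'=\mathcal R(\Lambda)$ for all cones. As in [Vad26], we keep it as a hypothesis of the second theorem; see [OPR25, NPW26] for results establishing it.

Fix a forbidden direction $\hat f$. A cone is *allowed* if its closed interval of directions does not contain $\hat f$. The allowed cones form a directed set, and every cone contains one. Let $\mathcal B$ be the norm closure of the union of the $\mathcal R(\Lambda)$ with $\Lambda$ allowed.

An *amplimorphism* is a $*$-homomorphism $\chi:\mathcal B\to\mathcal B\otimes\mathrm{End}(V)$, not necessarily unital, where $V$ is a finite dimensional Hilbert space. It is normal on each allowed cone algebra. Indeed, these algebras are properly infinite (Lemma 3.3), and every representation on a separable Hilbert space of a properly infinite von Neumann algebra with separable predual is normal [Tak79, Theorem V.5.1].

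We view $\chi$ as a representation on the range of $\chi(1)$, and define intertwiners and equivalence accordingly. By normality, *the intertwiners of two amplimorphisms are exactly the intertwiners of their restrictions to $\mathcal A$.*

We call $\chi$ *localized* in $\Lambda$ if $\chi(a)=\chi(1)(a\otimes1)$ for $a\in\mathcal A_{\Lambda^c}$. It is *transportable* if, for each cone, it is equivalent to an amplimorphism localized there.

**Definition 2.2.** $\mathsf{Amp}$ is the category of transportable amplimorphisms localized in allowed cones, and $\mathsf{DHR}$ is its full subcategory of unital endomorphisms of $\mathcal B$. The full subcategories of objects with finite dimensional endomorphism space are $\mathsf{Amp}_f$ and $\mathsf{DHR}_f$.

Assume Haag duality. An intertwiner between objects localized in a cone $\Sigma$ commutes with $\mathcal A_{\Sigma^c}$, so its matrix entries lie in $\mathcal R(\Sigma)$. Amplimorphisms can therefore be applied entrywise to the morphisms of $\mathsf{Amp}$. For $T:\chi\to\chi'$ and $T':\psi\to\psi'$ one sets

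$$\chi\times\psi=(\chi\otimes\mathrm{id})\circ\psi,\qquad T\times T'=(T\otimes1)\,\chi(T').\tag{2.2}$$

Order the directions other than $\hat f$ from left to right, in either of the two ways. Let $\chi,\psi$ be localized in an allowed cone $\Lambda$. Choose an equivalence $U:\chi\to\chi_R$, with $\chi_R$ localized in an allowed cone $\Lambda_R$ disjoint from $\Lambda$ and to its right. The braiding is

$$\epsilon(\chi,\psi)=\psi(U^*)\,(1\otimes\tau)\,(U\otimes1).\tag{2.3}$$

In [BHNV25], $\psi$ is also moved to the left. That second transporter cancels, because $\chi_R$ acts trivially on its entries.

We use the standard fact that (2.3) is independent of the choices, and that (2.2) and (2.3) make $\mathsf{Amp}$ a braided $C^*$-tensor category with $\mathsf{DHR}$ as a tensor subcategory. See [Oga22] for endomorphisms and [SV93] for amplimorphisms. This construction does not depend on the model, and it defines the structure that Theorem 2.4 computes.

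### 2.4 Main results

**Theorem 2.3.** *Each finite dimensional module $V$ gives a representation $\pi^V$ satisfying the superselection criterion, with $\mathrm{Hom}(\pi^V,\pi^W)\cong\mathrm{Hom}(V,W)$. Every representation satisfying the criterion is a direct sum of representations $\pi^V$ with $V$ irreducible. In particular, $V\mapsto\pi^V$ induces a bijection between classes of irreducible representations of $\mathcal D(G)$ and anyon sectors.*

**Theorem 2.4.** *Assume Haag duality. Then $\mathsf{Amp}_f$ and $\mathsf{DHR}_f$ are closed under $\times$, and both are equivalent to $\mathrm{Rep}_f\,\mathcal D(G)$ as braided $C^*$-tensor categories.*

Theorem 2.3 does not use Haag duality.

## 3 Excitations at a single site

Choose coordinates with a vertex $v_0$ at the origin. Let the positive horizontal axis be a lattice ray at an angle of at least $5\pi/6$ from $\hat f$. Orient the vertical axis so that the upward direction is to the right of this ray in the order used in (2.3). This may require a reflection, which is harmless because the constraints do not depend on an orientation of the plane. From now on, "counterclockwise" refers to these coordinates.

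A *site* $s=(v,f)$ is a face $f$ together with one of its vertices $v$. Let $\phi_s(x)$ be the counterclockwise holonomy around $f$ starting at $v$, and let $B_s^h$ project onto $\phi_s=h$. Then

$$A^kB_s^h=B_s^{k(v)hk(v)^{-1}}A^k.\tag{3.1}$$

Let $s_0=(v_0,f_0)$, where $f_0$ is the face directly below $v_0$. Let $S_n$ be the closed lattice hexagon of radius $n\geq1$ around $v_0$.

For a representation $\pi$ on $\mathcal H$ and a set $C$ of vertices and faces, let $\mathcal H_C$ be the space of vectors fixed by all constraints labelled outside $C$. Put

$$K(\pi)=\mathcal H_{\{v_0,f_0\}}.$$

By (3.1), $K(\pi)$ is a module, with action $\pi(A_{v_0}^g)$ and grading projectors $\pi(B_{s_0}^h)$. An intertwiner $\pi\to\pi'$ restricts to a module map $K(\pi)\to K(\pi')$.

### 3.1 The ground state representation

**Lemma 3.1.** *Let $S=S_n$. Let $P$ be the product of the $A_v$ with $v\in S$ and of the $B_f$ for which $f$ has an edge in $S$. Let $Q$ be the same product without $A_{v_0}$ and $B_{f_0}$. Then $Q\mathcal A_SP=\mathbb CP$.*

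*Proof.* The algebra $\mathcal A_S$ is spanned by the matrix units $|y\rangle\langle z|$, where $y,z$ are connections on $S$. Suppose $Q|y\rangle\langle z|P\neq0$. Then $y$ and $z$ can be extended by the same values outside $S$ so that $z$ is flat on the faces occurring in $P$, and $y$ is flat on those occurring in $Q$. Each edge of $\partial S$ belongs to a face whose other two edges lie outside $S$. Hence $y=z$ on $\partial S$.

Since $z$ is flat on $S$, its holonomy around $\partial S$ is trivial, and so is that of $y$. Since $y$ is flat away from $f_0$, this holonomy is conjugate to $\phi_{s_0}(y)$. So $y$ is flat on all of $S$.

Two flat connections $y,z$ on a disk satisfy $y=k\cdot z$ for some $k$, and we may require $k(u)=1$ at any one vertex $u$. To see this, set $k(u')=y_q^{-1}z_q$, where $y_q,z_q$ are the holonomies along any path $q$ from $u$ to $u'$. We use this twice.

First take $u\in\partial S$. Then $k=1$ on all of $\partial S$, so $A^k\in\mathcal A_S$ and $|y\rangle\langle z|=|y\rangle\langle y|A^k$. Next write $y=m\cdot\mathbf 1$, where $\mathbf 1$ is the trivial connection on $S$ and $m(v_0)=1$. Then

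$$Q|y\rangle\langle z|P=QA^m\,|\mathbf 1\rangle\langle\mathbf 1|\,(A^m)^*A^kP=Q|\mathbf 1\rangle\langle\mathbf 1|P.$$

So $Q\mathcal A_SP$ has dimension at most one. It contains $QP=P$, which is nonzero because it fixes the uniform superposition of the flat connections on a larger hexagon. ∎

**Corollary 3.2.** *There is a unique frustration free ground state, and it is pure. Moreover $K(\pi_0)=\mathbb C\Omega$, the trivial module.*

*Proof.* A weak-$*$ limit point of the uniform superpositions of flat connections on growing hexagons is frustration free.

For $a\in\mathcal A_S$ write $QaP=\lambda(a)P$. Then $PaP=\lambda(a)P$, so every frustration free state satisfies $\omega(a)=\omega(PaP)=\lambda(a)$. This gives uniqueness. Purity follows because the frustration free states form a face of the state space.

If $\xi\in K(\pi_0)$ is orthogonal to $\Omega$, then $\langle\xi,a\Omega\rangle=\langle\xi,QaP\Omega\rangle=0$ for all local $a$. Hence $\xi=0$. ∎

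The next lemma is standard [Naa11, Oga22].

**Lemma 3.3.** *Every $\mathcal R(\Lambda)$ is an infinite factor. Hence, for each finite dimensional $V\neq0$, there is a unitary $I:\mathcal H_0\otimes V\to\mathcal H_0$ with entries in $\mathcal R(\Lambda)$.*

*Proof.* The centre of $\mathcal R(\Lambda)$ commutes with $\mathcal A_\Lambda$ and $\mathcal A_{\Lambda^c}$, so it is trivial by purity. As $f\to\infty$ inside $\Lambda$, the projector $B_f$ eventually fixes each $a\Omega$ with $a$ local, so $B_f\to1$ strongly. But every tracial state takes the value $1/|G|$ on $B_f$. Thus there is no normal tracial state, and the factor is infinite.

By the halving lemma [KR97, Lemma 6.3.3], an infinite factor contains $\dim V$ isometries whose range projectors sum to $1$. Take these as the entries of $I$. ∎

### 3.2 Finitely excited representations

Call $\pi$ *finitely excited* if the union of the spaces $\mathcal H_C$ with $C$ finite is dense. The vectors $a\Omega$ with $a$ local show that $\pi_0$ is finitely excited.

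**Lemma 3.4.** *Suppose that, for every cone $\Lambda$, the restriction $\pi|_{\mathcal A_\Lambda}$ embeds in a multiple of $\pi_0|_{\mathcal A_\Lambda}$. Then $\pi$ is finitely excited.*

*Proof.* Take two overlapping half-planes $\Lambda_1,\Lambda_2$ such that each constraint is supported in one of them. In any representation of $\mathcal A_{\Lambda_i}$, let $q_i^n$ be the strongly convergent product of the constraints in $\mathcal A_{\Lambda_i}$ whose vertex or face is not contained in $S_n$.

In $\pi_0$ we have $q_i^n\to1$ strongly. This property passes to multiples and to subrepresentations, so it holds in $\pi$. Therefore $q_1^nq_2^n\to1$ strongly. This product is the projector onto $\mathcal H_C$, where $C$ consists of the vertices and faces of $S_n$. ∎

**Lemma 3.5.** *If $\pi$ is finitely excited, then $K(\pi)$ is cyclic for $\pi$.*

*Proof.* Let $L_e^h$ be the unitary replacing $x_e$ by $hx_e$, and let $T_e^g$ project onto $x_e=g$. If $e$ is an edge of $f$, respectively an edge at $v$, then

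$$\sum_h(L_e^h)^*B_fL_e^h=1,\qquad |G|\sum_gT_e^gA_vT_e^g=1.\tag{3.2}$$

The first identity says that exactly one value on $e$ makes $f$ flat. The second holds because $A_v^h$ changes $x_e$ whenever $h\neq1$.

Start with the set $C$ of vertices and faces of a hexagon. It suffices to shrink $C$ to $\{v_0,f_0\}$ without changing the span of $\pi(\mathcal A)\mathcal H_C$.

Choose a spanning tree of the faces rooted at $f_0$, and remove its leaves one at a time. Suppose the leaf $f$ is joined to its parent across $e$. Both faces and both endpoints of $e$ are still in $C$, so $L_e^h$ commutes with the constraints outside $C$. Hence $\pi(B_fL_e^h)\mathcal H_C\subset\mathcal H_{C\setminus\{f\}}$. By (3.2), $\mathcal H_C$ lies in the span of $\pi(\mathcal A)\mathcal H_{C\setminus\{f\}}$.

When only $f_0$ remains, do the same with a spanning tree of the vertices rooted at $v_0$. Here we use the second identity in (3.2), and the fact that $T_e^g$ commutes with every constraint except those at the endpoints of $e$. ∎

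## 4 Construction of anyon representations

In this section $V$ and $W$ are finite dimensional modules.

### 4.1 Walks and gates

A *step* from a site $s$ to a site $s'$ is of one of two kinds. Each kind uses one edge $e$ and has a unitary *gate* $w(s,s')\in\mathcal A\otimes\mathrm{End}(V)$ supported on $e$.

* A *slide* goes from $(u,f)$ to $(u',f)$ along $e=(u,u')$. Its gate is $M_e=\sum_gT_e^g\otimes g$.
* A *crossing* goes from $(u,f)$ to $(u,f')$ across the common edge $e$ of $f$ and $f'$, oriented away from $u$. Its gate is $X_e=\sum_hL_e^h\otimes p_h$ if the step is counterclockwise around $u$, and $X_e^*$ otherwise.

In both cases $w(s',s)=w(s,s')^*$. A *walk* is any sequence of consecutive steps; it may intersect itself. For a finite walk $\alpha$, let $F_\alpha^V$ be the product of its gates, with the first gate on the left.

We regard $V$ as a particle sitting at a site $s=(v,f)$, where it contributes to the charge and the flux. Accordingly we set

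$$A^k[s]=A^k\otimes k(v),\qquad B_f[s]=\sum_hB_s^{h^{-1}}\otimes p_h,\qquad B_{f'}[s]=B_{f'}\otimes1\quad(f'\neq f).$$

**Lemma 4.1.** *If $\alpha$ goes from $s$ to $s'$, then $F^V_\alpha\,O[s']=O[s]\,F^V_\alpha$ for every $O$ of the form $A^k$ or $B_f$.*

*Proof.* It suffices to treat one slide and one counterclockwise crossing. Let $e=(u,u')$, and consider a vector $|x,\xi\rangle$ with $\xi\in V_h$.

A slide maps it to $|x,x_e\xi\rangle$. The claim for $A^k$ is the identity $(k\cdot x)_e\,k(u')=k(u)x_e$. The claim for the common face follows from

$$\phi_s(x)\,(x_ehx_e^{-1})=x_e\,\phi_{s'}(x)h\,x_e^{-1}.$$

A crossing maps it to $|x',\xi\rangle$, where $x'_e=hx_e$. Applying the gate and $A^k\otimes k(u)$ in either order puts $k(u)hx_ek(u')^{-1}$ on $e$, so these operators commute. Read counterclockwise from $u$, the boundary of the face of $s$ ends with $\bar e$, and the boundary of the face of $s'$ begins with $e$. Hence

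$$\phi_s(x')\,h=\phi_s(x),\qquad\phi_{s'}(x')=h\,\phi_{s'}(x),\tag{4.1}$$

which is the claim for these two faces. In both cases all other faces are unaffected. ∎

A *half-infinite walk* $\gamma$ is required to visit each site only finitely often. Let $\gamma_n$ consist of its first $n$ steps, and put

$$\mu_\gamma^V(a)=\lim_nF_{\gamma_n}^V(a\otimes1)(F_{\gamma_n}^V)^*.$$

For local $a$ the sequence is eventually constant. So $\mu_\gamma^V:\mathcal A\to\mathcal A\otimes\mathrm{End}(V)$ is a unital $*$-homomorphism. It satisfies $\mu_\gamma^V(a)=a\otimes1$ when $a$ is supported away from the edges of $\gamma$.

If $\gamma$ starts at $s_0$, Lemma 4.1 gives

$$\mu_\gamma^V(O)=O[s_0]\qquad\text{for }O=A^k,\ B_f.\tag{4.2}$$

In the representation $\pi_\gamma^V=(\pi_0\otimes\mathrm{id})\circ\mu_\gamma^V$, every constraint $O$ other than $A_{v_0}$ and $B_{f_0}$ therefore acts as $O\otimes1$. Thus $\pi_\gamma^V$ is finitely excited. By Corollary 3.2 and Lemma 3.5,

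$$K(\pi_\gamma^V)=\Omega\otimes V,\quad\text{and this subspace is cyclic.}\tag{4.3}$$

### 4.2 Fusion along a straight ribbon

Put $v_n=(n,0)$ and $e_n=(v_n,v_{n+1})$. Let $t_n$ be the site formed by $v_n$ and the face below $e_n$. Define a half-infinite walk $\rho$ as follows. It goes from $s_0$ to $t_0$ by one counterclockwise crossing. It then goes from $t_n$ to $t_{n+1}$ by a slide along $e_n$, followed by two counterclockwise crossings at $v_{n+1}$.

No edge is used twice, and only the first step uses an edge of $f_0$. For any representation $\pi$ write

$$\pi\triangleleft V=(\pi\otimes\mathrm{id})\circ\mu_\rho^V,\qquad\pi^V=\pi_0\triangleleft V.$$

Note that $\pi\triangleleft\mathbb C=\pi$. When two modules are present, a superscript indicates the one on which an operator acts.

**Lemma 4.2.**

1. *A module map $t:V\to W$ satisfies $(1\otimes t)F_\alpha^V=F_\alpha^W(1\otimes t)$. Hence $1\otimes t$ intertwines $\pi\triangleleft V$ and $\pi\triangleleft W$.*
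2. *If $\alpha$ is an initial part of $\rho$, then $F_\alpha^VF_\alpha^W=F_\alpha^{V\otimes W}$. Hence $(\mu_\rho^V\otimes\mathrm{id})\circ\mu_\rho^W=\mu_\rho^{V\otimes W}$ and $(\pi\triangleleft V)\triangleleft W=\pi\triangleleft(V\otimes W)$.*
3. *$K(\pi\triangleleft V)=K(\pi)\otimes V$ as modules.*

*Proof.* 1. The gates act on the module only through the operators $g$ and $p_h$.

2. By the definition of $V\otimes W$, we have $M_e^VM_e^W=M_e^{V\otimes W}$ and $X_e^VX_e^W=X_e^{V\otimes W}$. These are the only gates of $\rho$, and gates acting on different edges and different modules commute. This gives the first identity. For local $a$, choose $\alpha$ so long that the rest of $\rho$ avoids the support of $a$. The rest of $\rho$ also avoids the edges of $\alpha$, so $(\mu_\rho^V\otimes\mathrm{id})(\mu_\rho^W(a))=\mathrm{Ad}(F_\alpha^VF_\alpha^W)(a\otimes1\otimes1)$.

3. The two spaces and their $G$-actions agree by (4.2). Only the first gate affects $B_{s_0}^g$, so (4.1) gives

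$$\mu_\rho^V(B_{s_0}^g)=\sum_hB_{s_0}^{gh^{-1}}\otimes p_h.$$

This is the grading of the tensor product. ∎

### 4.3 Transportability

Let $\gamma$ be a half-infinite walk from $s_0$. Take initial parts $\alpha_n$ of $\rho$ and $\alpha_n'$ of $\gamma$ whose lengths tend to infinity. Join the end of $\alpha_n$ to the end of $\alpha_n'$ by a walk $\beta_n$, called a *bridge*, in such a way that the $\beta_n$ eventually avoid every finite set of edges. Put

$$Y_n=F_{\alpha_n}^VF_{\beta_n}^V(F_{\alpha_n'}^V)^*.$$

**Lemma 4.3.** *A subsequence of $(Y_n)$ converges $*$-strongly to a unitary intertwiner $Y:\pi_\gamma^V\to\pi^V$.*

*Proof.* For local $a$ and large $n$, the operator $F^V_{\beta_n}$ commutes with $a\otimes1$. Hence, for large $n$,

$$Y_n\,\pi_\gamma^V(a)=\pi^V(a)\,Y_n.\tag{4.4}$$

The unitary $Y_n$ belongs to a closed walk at $s_0$. By Lemma 4.1 it commutes with $O\otimes1$ for every constraint $O$ other than $A_{v_0}$ and $B_{f_0}$. It therefore restricts to a unitary of the finite dimensional space $\Omega\otimes V$.

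Pass to a subsequence along which these restrictions converge. By (4.3) and (4.4), both $Y_n$ and $Y_n^*$ converge on dense subspaces, hence strongly. The limit $Y$ is therefore unitary, and it is an intertwiner by (4.4). ∎

**Corollary 4.4.** *We have $\pi_\gamma^V\simeq\pi^V$ for every half-infinite walk $\gamma$, wherever it starts. These representations satisfy the superselection criterion.*

*Proof.* Prepending a finite walk $\alpha$ to $\gamma$ conjugates $\mu_\gamma^V$ by $F_\alpha^V$. So the first claim follows from Lemma 4.3.

Given a cone $\Lambda$, choose $\gamma$ with all its edges in $\Lambda$. Then $\pi_\gamma^V(a)=a\otimes1$ for $a\in\mathcal A_{\Lambda^c}$. With $I$ as in Lemma 3.3, we get $I\pi_\gamma^V(a)I^*=a$ for all such $a$. ∎

## 5 Completeness

**Proposition 5.1.** *The map $t\mapsto1\otimes t$ is a bijection $\mathrm{Hom}(V,W)\to\mathrm{Hom}(\pi^V,\pi^W)$.*

*Proof.* The map is well defined by Lemma 4.2(1), and it is injective. By Corollary 3.2 and Lemma 4.2(3), any intertwiner $T$ restricts to a module map $t$ from $K(\pi^V)\cong V$ to $K(\pi^W)\cong W$. The intertwiner $T-1\otimes t$ vanishes on the cyclic subspace $\Omega\otimes V$, so it is zero. ∎

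**Proposition 5.2.** *Every finitely excited representation is a direct sum of representations $\pi^V$ with $V$ irreducible.*

*Proof.* Let $V\subset K(\pi)$ be a nonzero finite dimensional submodule, with a homogeneous orthonormal basis $(\xi_j)$. Consider

$$\eta=\sum_j\xi_j\otimes\bar\xi_j\ \in\ K(\pi)\otimes\overline V=K(\pi\triangleleft\overline V).$$

This vector is $G$-invariant and has degree $1$. By Lemma 4.2(3), it is fixed by $A_{v_0}$ and $B_{f_0}$ in the representation $\pi\triangleleft\overline V$, as well as by all other constraints. After normalization it therefore represents $\omega_0$. So there is an intertwiner $J:\pi_0\to\pi\triangleleft\overline V$ with $J\Omega=\eta$.

By Lemma 4.2, the composition

$$T_V:\ \pi_0\triangleleft V\ \xrightarrow{\ J\otimes1\ }\ (\pi\triangleleft\overline V)\triangleleft V=\pi\triangleleft(\overline V\otimes V)\ \xrightarrow{\ 1\otimes\mathrm{ev}\ }\ \pi$$

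is an intertwiner. It satisfies $T_V(\Omega\otimes\xi)=\sum_j\langle\xi_j,\xi\rangle\xi_j=\xi$ for $\xi\in V$.

Since $\mathcal D(G)$ is a finite dimensional $C^*$-algebra, $K(\pi)$ is an orthogonal sum of finite dimensional irreducible modules $V_i$. Write $T_i=T_{V_i}$. By Proposition 5.1, $T_i^*T_j=1\otimes t_{ij}$ for some module map $t_{ij}$. For $\xi\in V_i$ and $\xi'\in V_j$,

$$\langle\xi,t_{ij}\xi'\rangle=\langle T_i(\Omega\otimes\xi),T_j(\Omega\otimes\xi')\rangle=\langle\xi,\xi'\rangle.$$

So the $T_i$ are isometries with mutually orthogonal ranges. The closed sum of the ranges is invariant and contains $K(\pi)$. By Lemma 3.5 it is the whole space. ∎

*Proof of Theorem 2.3.* The $\pi^V$ satisfy the superselection criterion by Corollary 4.4. Proposition 5.1 gives their intertwiners. In particular, irreducible modules give irreducible representations, and inequivalent irreducible modules give disjoint representations. Any representation satisfying the criterion is finitely excited by Lemma 3.4, so Proposition 5.2 applies to it. ∎

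## 6 Equivalence of $\mathrm{Rep}_f\,\mathcal D(G)$, $\mathsf{Amp}_f$ and $\mathsf{DHR}_f$

We now assume Haag duality.

### 6.1 Monoidal equivalence

Let $\gamma$ be a half-infinite walk with edges in an allowed cone $\Lambda$, and let $\Sigma\supset\Lambda$ be allowed. Then $\mu_\gamma^V$ maps $\mathcal A_\Sigma$ into $\mathcal A_\Sigma\otimes\mathrm{End}(V)$. By Corollary 4.4, it is implemented on $\mathcal A_\Sigma$ by a unitary $\mathcal H_0\to\mathcal H_0\otimes V$. It therefore has a unique normal extension $\mathcal R(\Sigma)\to\mathcal R(\Sigma)\otimes\mathrm{End}(V)$.

By uniqueness these extensions are compatible. They define a unital amplimorphism $\chi_\gamma^V$, localized in $\Lambda$, whose restriction to $\mathcal A$ is $\pi_\gamma^V$. For fixed $V$, all the $\chi_\gamma^V$ are equivalent by Corollary 4.4, so they are transportable. Write $\chi^V=\chi_\rho^V$.

**Proposition 6.1.** *The category $\mathsf{Amp}_f$ is closed under $\times$. The $*$-functor $V\mapsto\chi^V$, $t\mapsto1\otimes t$ is a strict monoidal equivalence from $\mathrm{Rep}_f\,\mathcal D(G)$ to $\mathsf{Amp}_f$.*

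*Proof.* By Proposition 5.1 the functor is fully faithful and takes values in $\mathsf{Amp}_f$.

Let $\chi\in\mathsf{Amp}$ and let $\Lambda$ be a cone. Transporting $\chi$ into $\Lambda^c$ shows that $\chi|_{\mathcal A_\Lambda}$ embeds in a multiple of $\pi_0|_{\mathcal A_\Lambda}$. By Lemma 3.4 and Proposition 5.2,

$$\chi|_{\mathcal A}\simeq\bigoplus_i\pi^{V_i}.\tag{6.1}$$

If $\chi\in\mathsf{Amp}_f$, the sum is finite, so $\chi\simeq\chi^V$ with $V=\bigoplus_iV_i$. Thus the functor is essentially surjective.

Lemma 4.2(2) and normality give $\chi^V\times\chi^W=\chi^{V\otimes W}$. Also $\chi^{\mathbb C}=\mathrm{id}$, and (2.2) gives $(1\otimes t)\times(1\otimes t')=1\otimes t\otimes t'$. So the functor is strict monoidal. A product of two objects of $\mathsf{Amp}_f$ is equivalent to some $\chi^{V\otimes W}$, and hence lies in $\mathsf{Amp}_f$. ∎

### 6.2 Braiding

**Proposition 6.2.** *We have $\epsilon(\chi^V,\chi^W)=1\otimes c_{V,W}$.*

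*Proof.* Let $\Lambda$ and $\Lambda_R$ be the open cones with apex $(-10,0)$, opening angle $\pi/3$, and axes $(1,0)$ and $(0,1)$ respectively. Let $\Sigma$ be the half-plane of points with first coordinate greater than $-10$. By our choice of coordinates, all three cones are allowed and $\Lambda_R$ is to the right of $\Lambda$. The edges of $\rho$ lie in $\Lambda$.

Let $\gamma$ start at $s_0$, turn clockwise around $v_0$ into the upper half-plane, and then follow the vertical axis upwards. It uses no edge of $\rho$. For some $m$, the walk $\gamma'$ obtained by deleting its first $m$ steps has all its edges in $\Lambda_R$.

Apply Lemma 4.3 with $\alpha_n$ ending at $t_n$. Let the bridge $\beta_n$ begin by crossing $e_n$ counterclockwise at $v_n$. Let it then continue through the upper half-plane, inside $\Sigma$, without using an edge of $\rho$ again. We obtain a unitary $U:\chi^V\to\chi_{\gamma'}^V$ with $U^*=YF_{\gamma_m}^V$. Along a subsequence, $U^*$ is the strong limit of

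$$U_n^*=Y_nF_{\gamma_m}^V=F_{\alpha_n}^V\,X_{e_n}^V\,Z_n^V,$$

where $Z_n^V$ is a product of gates on edges not used by $\rho$.

Fix $n$ and drop the subscripts on the right-hand side. We compute on $\mathcal H_0\otimes V\otimes W$ and use two identities:

$$M_{e_n}^WX^V(M_{e_n}^W)^*=R\,X^V,\qquad F^WF^VR=R\,F^VF^W.\tag{6.2}$$

For the first, take a vector with value $g$ on $e_n$ and degree $h$ in $V$. The left side changes $g$ to $hg$ and acts on $W$ by $(hg)g^{-1}=h$, as does the right side. The second is Lemma 4.2(1) and (2), applied to the module map $c_{V,W}=\tau R$.

The step of $\rho$ following $\alpha_n$ is the slide along $e_n$, and all later steps avoid the support of $U_n^*$. Applying $\chi^W$ entrywise, and commuting gates that act on different edges and different modules, we find

$$\begin{aligned}
\chi^W(U_n^*)&=F^WM_{e_n}^W\,F^VX^VZ^V\,(M_{e_n}^W)^*(F^W)^*\\
&=F^WF^VR\,(F^W)^*\,X^VZ^V\\
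&=R\,F^VX^VZ^V=R\,U_n^*.
\end{aligned}$$

The entries of all the $U_n$ lie in $\mathcal R(\Sigma)$, where $\chi^W$ is normal. Hence $\chi^W(U^*)U=R$. Moving the flip in (2.3) to the left gives $\epsilon(\chi^V,\chi^W)=1\otimes\tau R$, which is the claim by (2.1). ∎

### 6.3 Proof of Theorem 2.4

Propositions 6.1 and 6.2 give a braided $C^*$-tensor equivalence $\mathrm{Rep}_f\,\mathcal D(G)\to\mathsf{Amp}_f$. The category $\mathsf{DHR}_f=\mathsf{DHR}\cap\mathsf{Amp}_f$ is closed under $\times$, and its inclusion in $\mathsf{Amp}_f$ is a fully faithful braided tensor $*$-functor.

It remains to show that this inclusion is essentially surjective. Take an allowed cone $\Lambda$ containing the edges of $\rho$, and $I$ as in Lemma 3.3. Then $a\mapsto I\chi^V(a)I^*$ is a unital endomorphism of $\mathcal B$, localized in $\Lambda$ and equivalent to $\chi^V$. It therefore belongs to $\mathsf{DHR}_f$. Since every object of $\mathsf{Amp}_f$ is equivalent to some $\chi^V$, the proof is complete. ∎

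## 7 Discussion

The only computation of a state space in finite volume was Lemma 3.1, which concerns the vacuum. Fusion transfers it to every charged sector, and this replaces the separate proofs of purity, irreducibility and disjointness.

Completeness did not use irreducibility or finiteness. In particular, (6.1) shows that every object of $\mathsf{Amp}$ is a possibly infinite direct sum of simple objects, a point left open in [BHNV25, Section 2.3].
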